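\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\ddbar}{i\partial\bar\partial}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\numberwithin{equation}{section}

\begin{document}

\title[Non-unique limits of Yau's metrics]{Non-unique Gromov-Hausdorff limits of Yau's metrics on blowups along submanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In every dimension $n\ge3$ we construct a projective manifold with a smooth volume form such that the K\"ahler metrics given by Yau's theorem have no Gromov-Hausdorff limit as their classes tend to a certain big and semiample class. The metrics converge smoothly away from a divisor. Along one sequence of classes they converge to the metric completion of this smooth limit, which is homeomorphic to a projective manifold. Along another they converge to a space which is not a topological manifold.
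\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a smooth positive volume form on a compact K\"ahler manifold $X$ of dimension $n$. By Yau's theorem (\cite{Y}), every K\"ahler class contains a unique metric with
\begin{equation}\label{eqn:Yau}
\omega^n=c\,\Omega,\qquad c=[\omega]^n\Big/\int_X\Omega .
\end{equation}
Suppose the class tends to the pullback of a K\"ahler class under a birational contraction $\pi:X\to Y$. Then the potentials stay bounded, and the metrics converge smoothly away from the exceptional set (\cite{Ts,EGZ,DP,To}). The basic geometric problem is whether they carry out the contraction as metric spaces. This consists of three questions. Is the Gromov-Hausdorff limit unique? Is it the metric completion of the smooth limit? Is it homeomorphic to $Y$?

The answers are affirmative for Ricci-flat metrics on crepant resolutions of projective Calabi-Yau varieties (\cite{RZ,S}). For the K\"ahler-Ricci flow, Song and Weinkove (\cite{SW}) answered the three questions affirmatively when exceptional divisors are blown down to points. Guo (\cite{G}) answered the third for blowups along submanifolds. Recently Li and Zhang (\cite{LZ}) proved uniqueness of the limit for all noncollapsed flows, and Jian and Song (\cite{JS}) proved convergence to a space homeomorphic to $Y$.

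For \eqref{eqn:Yau} with general $\Omega$, Guo, Phong, Song and Sturm (\cite{GPSS1,GPSS2}) showed that the diameter, noncollapsing and Sobolev estimates require no curvature bound. In particular subsequential limits always exist. Guo, Song and Sturm identified the completion with $Y$ when the limit has H\"older potentials and dominates a K\"ahler form (\cite{GSS1}). They also proved that distances depend continuously on the volume form when the Ricci curvature is bounded below (see \cite{GSS2}). We show that for general $\Omega$ all three questions have negative answers, already for the blowup of a smooth curve in a smooth threefold.

\smallskip

Let $\pi:X\to Y$ be the blowup of a compact K\"ahler manifold along a submanifold $N$ of codimension two, with exceptional divisor $E$. We put $Y^\circ=Y\backslash N=X\backslash E$ and $[E]=2\pi c_1(\mathcal O(E))$. For a K\"ahler form $\theta$ on $Y$ and small $\eps>0$, let
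$$\omega(\theta,\eps,\Omega)\in \pi^*[\theta]-\eps[E]$$
be the solution of \eqref{eqn:Yau}. Let $\omega(\theta,0,\Omega)\in[\theta]$ be the solution on $Y$ with continuous potentials. By its \emph{completion} we mean the metric completion of its restriction to $Y^\circ$.

\begin{theorem}\label{thm:main}
For every $n\ge3$ there are a projective $n$-fold $Y$, a blowup $\pi:X\to Y$ as above, a K\"ahler form $\theta$ on $Y$ and a smooth positive volume form $\Omega$ on $X$ such that the following hold for $\omega_\infty=\omega(\theta,0,\Omega)$.
\begin{enumerate}[label=(\arabic*)]
\item $\omega_\infty\ge c\,\theta$ for some $c>0$, and its completion is homeomorphic to $Y$.

\item As $\eps\to0$, $(X,\omega(\theta,\eps,\Omega))$ converges to this completion in Gromov-Hausdorff topology.

\item There are K\"ahler classes $\alpha_j\to\pi^*[\theta]$ whose solutions of \eqref{eqn:Yau} converge to $\omega_\infty$ in $C^\infty_{loc}(Y^\circ)$, but converge in Gromov-Hausdorff topology to a compact metric space which is not a topological manifold.

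\item Sequences of K\"ahler classes tending to $\pi^*[\theta]$ produce uncountably many pairwise non-isometric limits.

\item There are K\"ahler forms $\theta'$ arbitrarily close to $\theta$ such that neither the completion of $\omega(\theta',0,\Omega)$, nor any subsequential limit of $(X,\omega(\theta',\eps,\Omega))$ as $\eps\to0$, is a topological manifold.
\end{enumerate}
\end{theorem}

All the smooth metrics in the theorem have the same Ricci form. Thus no control of the volume form, however strong, is enough to identify the limits furnished by \cite{GPSS1}. If the volume form is allowed to vary slightly, even a complex curve of positive area can disappear in the limit.

\begin{theorem}\label{thm:curve}
Let $\Sigma$ be an elliptic curve, $Y=\PP^2\times\Sigma$ and $N=\{pt\}\times\Sigma$. There are a K\"ahler form $\theta$ on $Y$, positive volume forms $\Omega_j\to\Omega$ in $C^\infty(X)$ and $\eps_j\to0$ with the following property. The completion of $\omega(\theta,0,\Omega)$ is homeomorphic to $Y$, while $(X,\omega(\theta,\eps_j,\Omega_j))$ converges to a space homeomorphic to the quotient $Y/N$.
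\end{theorem}

The introduction of \cite{G} states that, for any smooth $F$, the solutions of
$$(\pi^*\omega_Y+t\omega_0+\ddbar u_t)^n=c_te^F\omega_0^n$$
converge to a space homeomorphic to $Y$. Item (5) shows that this can fail, even for $F=0$: take $\omega_Y=\theta'$ and $\omega_0=\omega(\theta',\eps_0,\Omega)$. The argument indicated there uses a uniform lower Ricci bound. Such a bound holds when $\ric(\Omega)\ge -C\pi^*\omega_Y$ (cf.\ \cite{FGS}), but not in general. The main theorem of \cite{G}, which concerns the flow, is not affected.

The source of these phenomena is an instability. Transversally to $N$, the current $\omega_\infty$ is modeled on a cone whose link has a narrow neck. We perturb the class so as to favor one side of the neck over half of $N$, and the other side over the other half. Let $\Gamma\subset N$ be the circle between the halves. If the perturbed metric were nondegenerate along $\Gamma$, its rescalings would split as products. A reflection would then give a positive harmonic function vanishing to second order at $\Gamma$, and the neck forbids this. Hence $\Gamma$ has length zero, however small the perturbation is.

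We use Pogorelov's second derivative estimate and Caffarelli's regularity theory (\cite{C1,C2}). The use of Morrey's inequality for a Legendre transform follows \cite{BB}. Lemma \ref{lemma:cone} is in the spirit of the monotonicity formula of Collins and Tong (\cite{CT}). Unstable homogeneous solutions of a real Monge-Amp\`ere equation appear in the work of Daskalopoulos and Savin (\cite{DS}). We do not determine the limit in item (3) completely, and we do not know whether the limit along a fixed ray of classes is always unique.

\section{Preliminaries}

In the first three lemmas $Y$ is a threefold, $\theta$ and $\Omega$ range over $C^\infty$-compact families, and the constants are uniform. We recall the following known results.

\begin{lemma}\label{lemma:known}
There is $\eps_0>0$ such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item \textup{(\cite{K1,K2})} The density $\Omega/\theta^3$ lies in $L^p(Y)$ for $p<2$. Hence $\omega(\theta,0,\Omega)=\theta+\ddbar v$ exists and is unique, and $v$ is uniformly H\"older continuous on $Y$.

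\item \textup{(\cite{Y,Ts,EGZ,DP,To})} For $0\le\eps\le\eps_0$, $\omega(\theta,\eps,\Omega)$ is a smooth K\"ahler metric on $Y^\circ$. It depends continuously on $(\theta,\eps,\Omega)$ in $C^\infty_{loc}(Y^\circ)$.

\item \textup{(\cite{GPSS1})} Let $\omega$ be a K\"ahler metric on $X$ in a bounded set of classes, with $C^{-1}\Omega\le\omega^3\le C\Omega$. Then its diameter is uniformly bounded, and balls of radius $r\le1$ have volume at least $cr^m$ for uniform $c,m>0$. Its Green's function is uniformly bounded in $L^1$, so $\osc h\le C\sup|\Delta_\omega h|$ for all smooth $h$.
\end{enumerate}
\end{lemma}

The next lemma is the argument of Li (\cite{Li}), which is also used in \cite{G}.

\begin{lemma}\label{lemma:holder}
The distance $d_\omega$ of $\omega=\omega(\theta,0,\Omega)$ on $Y^\circ$ satisfies $d_\omega\le Cd_\theta^\gamma$ for some $\gamma>0$. Hence it extends to a continuous pseudodistance on $Y$, and the completion is $Y/\{d_\omega=0\}$.
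\end{lemma}
\begin{proof}
Let $h$ be a truncation of $d_\omega(a,\cdot)$. Then $|\nabla h|^2_\theta\le C\tr_\theta\omega$ on $Y^\circ$. Integrating against a cutoff and using the H\"older continuity of $v$, we get $\int_{B_r}\tr_\theta\omega\;\theta^3\le Cr^{4+2\gamma}$ on every $\theta$-ball. Since $N$ has real codimension four, $h\in W^{1,2}(Y)$. Morrey's lemma gives the estimate, independently of the truncation.
\end{proof}

\begin{lemma}\label{lemma:limit}
Let $(\theta_j,\Omega_j)\to(\theta,\Omega)$ and $\omega=\omega(\theta,0,\Omega)$.
\begin{enumerate}[label=(\roman*)]
\item Let $\eps_j\to0$ and $\omega_j=\omega(\theta_j,\eps_j,\Omega_j)$. After passing to a subsequence, $d_{\omega_j}$ converges on $Y^\circ$ to a pseudodistance $d_\infty\le d_\omega$, and $(X,\omega_j)$ converges to $Z=Y/\{d_\infty=0\}$. The quotient map $q:Y\to Z$ is continuous, and $q^{-1}(q(a))=\{a\}$ for $a\in Y^\circ$.

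\item Suppose compact sets $\Gamma_j\subset N$ have diameter zero for $\omega(\theta_j,0,\Omega_j)$ and converge to $\Gamma_\infty$ in the Hausdorff sense. Then $\eps_j\to0$ can be chosen so that $q(\Gamma_\infty)$ is a point.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By Lemma \ref{lemma:known}(ii), the $d_{\omega_j}$ are locally uniformly Lipschitz on $Y^\circ\times Y^\circ$, and $\limsup d_{\omega_j}\le d_\omega$. This gives $d_\infty$, which extends continuously to $Y$ by Lemma \ref{lemma:holder}. Small neighborhoods of $E$ have uniformly small volume. So by Lemma \ref{lemma:known}(iii), for each $r>0$ some compact subset of $Y^\circ$ is $r$-dense in every $(X,\omega_j)$. The convergence to $Z$ follows. The last assertion holds because curves from $a\in Y^\circ$ which leave a fixed small neighborhood of $a$ have $\omega_j$-length bounded below.

(ii) Let $\{a_k\}$ be dense in $Y^\circ$, and let $d_j$ be the distance of $\omega(\theta_j,0,\Omega_j)$. Choose $\eps_j<1/j$ so that $d_{\omega_j}(a_k,a_l)\le d_j(a_k,a_l)+1/j$ for $k,l\le j$. Lemma \ref{lemma:holder} then gives $d_\infty(a,b)\le Cd_\theta(a,\Gamma_\infty)^\gamma+Cd_\theta(b,\Gamma_\infty)^\gamma$.
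\end{proof}

\subsection{K\"ahler metrics on the blowups}
Let $z=(z_1,z_2)$ be affine coordinates on $\PP^2$, and let $\sigma$ exchange them. Put
$$t=\log|z_1z_2|,\qquad s=\log|z_1/z_2|,\qquad |z|=\max(|z_1|,|z_2|)=e^{(t+|s|)/2}.$$
We write $A\simeq B$ when $C^{-1}B\le A\le CB$.

Fix a smooth even function $\psi(s)$ with $\psi(0)=0$ and $\psi''>0$, such that $\psi-\log\cosh s$ is constant for large $|s|$, $\psi'(7)\le e^{-17}$ and $\psi'(8)\ge\frac12$. Then $g=\psi''e^\psi$ satisfies
\begin{equation}\label{eqn:neck}
g\simeq e^{-|s|},\qquad \int_0^7g\,ds\le e^{-10}\le\int_7^\infty e^{-s}g\,ds .
\end{equation}
This expresses the narrowness of the neck. The function $\|z\|^2=e^{t+\psi(s)}$ is $|z_1|^2+|z_2|^2$ times a smooth positive function of $[z_1:z_2]$.

For $0\le\eps\le\frac12$ we use Calabi's ansatz (\cite{Cal}), setting
$$\zeta_\eps=\ddbar f_\eps(t+\psi(s)),\qquad y=f_\eps'(x)=\Big(\eps^2+(1-\eps^2)\frac{e^x}{1+e^x}\Big)^{1/2}.$$
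The Hessian of the potential in $(t,s)$ is $f_\eps''(dt+\psi'ds)^2+y\psi''ds^2$, with determinant
\begin{equation}\label{eqn:det}
\frac{1-\eps^2}2\cdot\frac{e^tg(s)}{(1+\|z\|^2)^2}.
\end{equation}
We have $f_\eps''=\Theta(y)$, where
$$\Theta(y)=\frac{(y^2-\eps^2)(1-y^2)}{2y(1-\eps^2)}.$$
For $\eps>0$, $\Theta'(\eps)=1$ and $\Theta'(1)=-1$. So $\zeta_\eps$ is a smooth K\"ahler metric on the blowup of $\PP^2$ at $z=0$, in the class $[\omega_{FS}]-\eps[E]$. In a unitary frame its curvature components are linear combinations of $\Theta''$, $\Theta'/y$, $\Theta/y^2$ and $K/y$, where $K$ is the curvature of the metric $\ddbar\psi(s)$ on $\PP^1$. Since $\eps\le y\le 1$, these formulas give
\begin{equation}\label{eqn:curv}
|\mathrm{Rm}(\zeta_\eps)|\le C/\eps,\qquad \zeta_\eps\ge c\,\eps\,\zeta_{1/2}.
\end{equation}
For $\eps=0$ the potential is $2\operatorname{arcsinh}\|z\|$. Near $z=0$, $\zeta_0$ is uniformly equivalent to $|z|^{-1}$ times the Euclidean metric. By \eqref{eqn:det}, $\zeta_0^2$ is a smooth positive volume form on the blowup.

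\medskip

\noindent$\bullet$ {\bf Example A.} On $\Sigma=\PP^1$ with coordinate $w$, put $u=\log|w|$, $k(u)=\log\cosh u$, $\omega_\Sigma=\ddbar k(u)$ and $\tau(w)=1/w$. The torus $\mathbb T=(S^1)^3$ acts on $\PP^2\times\Sigma$. It has four fixed points $P_{\pm\pm}$ over the line at infinity of $\PP^2$, which we label by the signs of $(s,u)$ nearby. Let $Y$ be the blowup at these four points, and let $N=\{z=0\}$.

Let $\lambda_{++}$ be a $\mathbb T$-invariant function with small support in $\{s>0,\,u>0,\,\|z\|>1\}$. We take it smooth away from $P_{++}$, and equal near $P_{++}$ to the logarithm of the squared Euclidean norm in toric coordinates. Define the other $\lambda_{\pm\pm}$ by applying $\sigma$ and $\tau$, and put
$$\lambda=\lambda_{++}+\lambda_{--}+\lambda_{+-}+\lambda_{-+},\qquad \lambda'=-\lambda_{++}-\lambda_{--}+\lambda_{+-}+\lambda_{-+}.$$
The forms $\ddbar\lambda$ and $\ddbar\lambda'$, taken off the four points, extend to smooth closed forms $\eta,\eta'$ on $Y$. Fix a small $\kappa>0$. For $0\le\delta\le\kappa/2$ and $0<\eps\le\frac12$,
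$$\theta_\delta=\omega_{FS}+\omega_\Sigma+\kappa\eta+\delta\eta',\qquad \chi_\eps=\zeta_\eps+\omega_\Sigma+\kappa\eta$$
are K\"ahler forms on $Y$ and $X$ respectively. We define
$$\Omega=\chi_0^3,\qquad \omega_{\eps,\delta}=\omega(\theta_\delta,\eps,\Omega).$$
Then $\Omega$ is smooth and positive on $X$, it is invariant under $\mathbb T$, $\sigma$ and $\tau$, and $\omega_{0,0}=\chi_0$.

\medskip

\noindent$\bullet$ {\bf Example B.} Let $(\Sigma,\omega_\Sigma)$ be a flat elliptic curve, $Y=\PP^2\times\Sigma$ and $N=\{z=0\}$. Put $\theta=\omega_{FS}+\omega_\Sigma$ and $\Omega=(\zeta_0+\omega_\Sigma)^3$.

Given a closed circle subgroup of $\Sigma$, write it as the kernel of a homomorphism $u:\Sigma\to\RR/\ell\mathbb Z$. We normalize $u$ so that $\omega_\Sigma=\ddbar k(u)$ with $k(u)=u^2/2$. Let $\mathbb T$ be the product of this circle with $(S^1)^2$, and let $\tau=-1$ on $\Sigma$. Fix a smooth torus invariant function $b\not\equiv0$ on $\PP^2$ which vanishes near $z=0$, with $b\circ\sigma=-b$ and $b\ge0$ on $\{s>0\}$. We define
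$$\omega_{\eps,\delta}=\omega\big(\theta,\eps,e^{-\delta b\sin(2\pi u/\ell)}\Omega\big).$$

\medskip

In both examples $\omega_{\eps,\delta}$ is invariant under $\mathbb T$ and $\sigma\tau$, by uniqueness. On a dense open set it is therefore $\ddbar\varphi$ for a smooth function $\varphi(t,s,u)$ on $\RR^3$ with
\begin{equation}\label{eqn:sym}
D^2\varphi>0,\qquad\varphi(t,-s,-u)=\varphi(t,s,u).
\end{equation}
Here $\varphi=f_\eps+k+\kappa\lambda+\delta\lambda'+v$, where the $\lambda$-terms are omitted in Example B. The function $v$ is smooth on $X$ if $\eps>0$, and continuous on $Y$ if $\eps=0$.

Put $\rho=\det D^2\varphi$. By \eqref{eqn:det}, near $N$ we have
\begin{equation}\label{eqn:rho}
\rho=c_0\,e^tg(s)\,k''(u)(1+\|z\|^2)^{-2}
\end{equation}
for a constant $c_0>0$. On invariant functions the Laplacian is $L=\varphi^{ij}\partial_i\partial_j$, where $(\varphi^{ij})=(D^2\varphi)^{-1}$. A vector $\xi\in\RR^3$ generates a one-parameter subgroup of $\mathbb T$, whose orbits have squared speed a fixed multiple of $D^2\varphi(\xi,\xi)$. Finally, we denote by $\Gamma$ the circle $\{z=0,\ u=0\}\subset N$.

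\section{The proof of the main theorems}

We begin with the unperturbed ray.

\begin{lemma}\label{lemma:ray}
In Example A, $(X,\omega_{\eps,0})$ converges to the completion of $\chi_0$ as $\eps\to0$.
\end{lemma}
\begin{proof}
Write $\omega=\omega_{\eps,0}=\chi_\eps+\ddbar v$. On the support of $\eta$ we have $\chi_\eps-\chi_0=O(\eps^2)$. Together with \eqref{eqn:det}, this gives $\chi_\eps^3=e^h\Omega$ with $|h|\le C\eps^2$. Solve
$$(\chi_\eps+\ddbar v_a)^3=c_ae^{(1-a)h}\Omega,\qquad 0\le a\le1.$$
The Laplacian of $\partial_av_a$ with respect to this metric is $O(\eps^2)$. Lemma \ref{lemma:known}(iii) therefore yields $\osc v\le C\eps^2$.

By \eqref{eqn:curv}, $|\mathrm{Rm}(\chi_\eps)|\le C/\eps$ and $\ric(\omega)=\ric(\Omega)\ge-C\eps^{-1}\chi_\eps$. The Chern-Lu inequality gives
$$\Delta_\omega(\log\tr_\omega\chi_\eps-Av)\ge(A-C/\eps)\tr_\omega\chi_\eps-3A .$$
With $A=\eps^{-3/2}$, the maximum principle shows $\tr_\omega\chi_\eps\le3+C\eps^{1/2}$. Since $\chi_\eps^3/\omega^3\to1$ uniformly, it follows that $\omega=(1+o(1))\chi_\eps$ uniformly on $X$.

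By Lemma \ref{lemma:limit}, it remains to show $\liminf d_{\chi_\eps}\ge d_{\chi_0}$ on $Y^\circ$. Let $V_r=\{\|z\|\le r\}\times\Sigma$ with $r<\frac12$, and take a minimizing $\chi_\eps$-geodesic with endpoints outside $V_r$. Passing from $V_{1/2}$ to $\partial V_1$ costs a definite length. So at most $C$ of its maximal subarcs in $V_1$ meet $V_r$.

On $V_1$ both $\chi_\eps$ and $\chi_0$ are products with $\omega_\Sigma$. In each of these subarcs, we may therefore replace the part between the first and last visits to $V_r$ by a curve in $Y^\circ$ whose $\chi_0$-length exceeds the original length by at most $C\sqrt r$. Outside $V_r$ we have $\chi_\eps\to\chi_0$ uniformly. Let $\eps\to0$ and then $r\to0$.
\end{proof}

The next estimate is of Pogorelov type.

\begin{lemma}\label{lemma:pog}
In both examples $\varphi_{uu}\le C$, with $C$ independent of $\eps\in[0,\eps_0]$. In Example A it is also independent of $\delta$.
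\end{lemma}
\begin{proof}
By Lemma \ref{lemma:known}(ii) we may assume $\eps>0$. Let $\mu=\varphi_u$ in Example A and $\mu=\varphi_u-u$ in Example B. In the first case $\mu$ is a moment map, with $|\mu|\le1$. In the second $\mu=v_u$, and $|\mu|\le\ell$ because $v$ is periodic and $v_{uu}>-1$.

The functions $\mu$, $\varphi_{uu}$, $(\log\rho)_u$ and $(\log\rho)_{uu}$ extend smoothly to $X$, since $\partial_u$ comes from a holomorphic vector field on $X$. The last two depend only on the volume form. Differentiating the equation, we obtain
\begin{equation}\label{eqn:bochner}
L\mu=(\log\rho)_u,\qquad L\varphi_{uu}=\varphi^{ik}\varphi^{jl}\varphi_{iju}\varphi_{klu}+(\log\rho)_{uu}.
\end{equation}
The quadratic term is at least $\varphi^{ik}\varphi_{iuu}\varphi_{kuu}/\varphi_{uu}$, so $L\log\varphi_{uu}\ge-C/\varphi_{uu}$. Also $\varphi^{ij}\mu_i\mu_j\ge\varphi_{uu}-2$. Hence
$$L(\log\varphi_{uu}+\mu^2)\ge2\varphi_{uu}-C-C/\varphi_{uu}.$$
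By continuity this holds on $X$ wherever $\varphi_{uu}>0$. The maximum principle finishes the proof.
\end{proof}

Until the end of the proof of Proposition \ref{prop:circle}, we work in either example with $\eps=0$ and a fixed $\delta>0$. Constants may depend on all of these data. Put
$$W(t,s,u)=\varphi(t,s,u)-\varphi(t,-s,u).$$

\begin{lemma}\label{lemma:sign}
Near $\Gamma$, $W$ is positive on the quadrant $Q=\{s>0,\ u>0\}$.
\end{lemma}
\begin{proof}
Let $U\subset Y^\circ$ be the connected open set defined by $|z_1|>|z_2|$, together with $|w|>1$ in Example A, or $0<u<\ell/2$ in Example B. We include the points at infinity, but in Example A we remove the exceptional divisor over $P_{++}$.

On $U$ we have $\rho\circ\sigma\ge\rho$. The arithmetic-geometric mean inequality gives
$$LW=3-L(\varphi\circ\sigma)\le3-3(\rho\circ\sigma/\rho)^{1/3}\le0.$$
In Example A, $W=-2\delta\lambda_{++}+v-v\circ\sigma$ tends to $+\infty$ along the removed divisor. On the rest of $\partial U$, and on all of it in Example B, $W$ is continuous and vanishes by \eqref{eqn:sym}. Thus $W\ge0$. In both examples $W\not\equiv0$, so $W>0$ on $U$.
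\end{proof}

We now come to the main step.

\begin{prop}\label{prop:circle}
For $\delta>0$, the circle $\Gamma$ has diameter zero for $\omega_{0,\delta}$.
\end{prop}

It suffices to show that $\varphi^{uu}$ is unbounded in every neighborhood of $\Gamma$. Indeed, $1/\varphi^{uu}$ is the minimum of $D^2\varphi(\xi,\xi)$ over the vectors $\xi$ with $du(\xi)=1$. So we would get points tending to $\Gamma$, and orbits of one-parameter subgroups through them, which go once around in the $\Sigma$-factor and have length tending to zero. These curves converge uniformly to $\Gamma$ in $Y$, and Lemma \ref{lemma:holder} applies.

We therefore assume, for a contradiction, that
\begin{equation}\label{eqn:hyp}
\varphi^{uu}\le C\quad\text{near }\Gamma .
\end{equation}
Since $\varphi^{uu}\varphi_{uu}\ge1$, Lemma \ref{lemma:pog} then gives $\varphi^{uu}\simeq\varphi_{uu}\simeq1$ near $\Gamma$.

The function $\varphi$ is continuous in $(z,u)\in\mathbb C^2\times\RR$, and we normalize it to vanish on $\Gamma$. It is nondecreasing in $|z_1|$ and $|z_2|$, that is, $|\varphi_s|\le\varphi_t$. Its restriction to $z=0$ is convex and even. In particular $\varphi\ge0$ on $\RR^3$.

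\begin{lemma}\label{lemma:growth}
Under \eqref{eqn:hyp}, $\varphi\simeq|z|+u^2$ near $\Gamma$.
\end{lemma}
\begin{proof}
The function $\Phi(t,s)=\varphi(t,s,0)$ is even in $s$. For small $|z|$ it satisfies
$$\det D^2\Phi=\rho\,\varphi^{uu}\simeq e^{t-|s|}.$$
It differs from $\log(1+|z|^2)$ by a bounded function, so $\nabla\Phi$ is a diffeomorphism onto $\{(y,p):|p|<y<1\}$. By strict plurisubharmonicity, $\Phi_t$ has a positive lower bound outside any neighborhood of $z=0$. Thus points with small gradient have small $|z|$.

Let $x_0=(t_0,0)$ with $t_0$ very negative. Then $\nabla\Phi(x_0)=(y_0,0)$, where $y_0\to0$ as $t_0\to-\infty$. Let $T=\{|p|<y<y_0/3\}$. If $\nabla\Phi(t,s)=(y,p)\in T$, monotonicity of the gradient gives $(y-y_0)(t-t_0)+ps\ge0$, and so $t-t_0\le|s|/2$. Writing $x=(\nabla\Phi)^{-1}(y,p)$, we get
\begin{equation}\label{eqn:moment}
\int_T(1+|x-x_0|)^3\,dy\,dp\le C\int_{t-t_0\le|s|/2}(1+|x-x_0|)^3e^{t-|s|}\,dt\,ds\le Ce^{t_0}.
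\end{equation}
In particular $y_0\le Ce^{t_0/2}$. Integrating in $t_0$, we find $\Phi(t,s)\le\Phi(t+|s|,0)\le C|z|$.

On the disc of radius $2$ about $(t_0-3,0)$ we have $0\le\Phi\le\Phi(x_0)$. So $|\nabla\Phi|\le\Phi(x_0)$ on the concentric unit disc, whose gradient image has area at least $ce^{t_0}$. Hence $\Phi(x_0)\ge ce^{t_0/2}$. For a large fixed $A$, convexity now gives
$$y_0\ge\big(\Phi(t_0,0)-\Phi(t_0-A,0)\big)/A\ge ce^{t_0/2}.$$

Consider $\Phi^*(y,p)=\sup_x\big((y,p)\cdot(x-x_0)-\Phi(x)\big)$, whose gradient is $x-x_0$. By \eqref{eqn:moment}, the average of $|\nabla\Phi^*|^3$ over $T$ is bounded. Morrey's inequality gives $\osc_T\Phi^*\le Cy_0$. At some point of $T$ we have $|x-x_0|\le C$, and there $\Phi^*\le Cy_0$ because $\Phi\ge0$. So $\Phi^*\le Cy_0$ on $T$, which means that
$$\Phi(t,s)\ge\frac{y_0}3(t+|s|-t_0)-Cy_0 .$$
Choosing $t_0=t+|s|-3(C+1)$, we obtain $\Phi\ge c|z|$.

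Finally, $\varphi\ge0$ and $\varphi_{uu}\le C$ on $\RR^3$ imply
\begin{equation}\label{eqn:glaeser}
\varphi_u^2\le C\varphi .
\end{equation}
So $|\sqrt\varphi-\sqrt\Phi|\le C|u|$. Also $\varphi\ge\varphi|_{z=0}\ge cu^2$ near $\Gamma$, since $\varphi_{uu}\ge c$. These two inequalities and $\Phi\simeq|z|$ prove the lemma.
\end{proof}

By convexity and monotonicity, it follows that the sets $\{\varphi\le r^2\}$ shrink to $\Gamma$ as $r\to0$. We rescale by
$$S_r(t,s,u)=(t+4\log r,\,s,\,ru),\qquad\varphi_r=r^{-2}\varphi\circ S_r .$$
Call a smooth convex function $\Psi(t,s)$ on $\RR^2$ \emph{admissible} if it is even in $s$, $\Psi\simeq|z|$, and $\det D^2\Psi=c_1e^tg(s)$ for a constant $c_1>0$.

\begin{lemma}\label{lemma:split}
Under \eqref{eqn:hyp}, every sequence $r\to0$ has a subsequence along which $\varphi_r$ converges in $C^\infty_{loc}(\RR^3)$ to $\frac M2u^2+\Psi(t,s)$, with $M>0$ and $\Psi$ admissible.
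\end{lemma}
\begin{proof}
By Lemma \ref{lemma:growth} and \eqref{eqn:rho}, a subsequence converges locally uniformly to an Alexandrov solution $\varphi_\infty\simeq|z|+u^2$ of $\det D^2\varphi_\infty=c_0e^tg(s)$ on $\RR^3$. Suppose its contact set with a supporting plane had more than one point. By \cite{C1} that set would have no extreme points, so it would contain a line, and the Monge-Amp\`ere measure would vanish. Thus $\varphi_\infty$ is strictly convex. The convergence is then smooth, by \cite{C2} and the Schauder estimates.

Near $\Gamma$ we have $(\log\rho)_{uu}\ge-2$. Since $L\varphi=3$, \eqref{eqn:bochner} shows that $V=\varphi_{uu}+\varphi$ is a bounded subsolution there. Let $M_r=\sup_{\{\varphi\le r^2\}}V$. As $r\to0$ it decreases to a limit $M>0$, and $(\varphi_\infty)_{uu}\le M$. We claim that equality holds somewhere.

We first construct a barrier. Put $x_1=t+s$ and $x_2=t-s$, and for large $A$ let
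$$\mathcal D_r=\{\varphi_r<1,\ \min(x_1,x_2)<-A\},\qquad K_r=\{\varphi_r\le1,\ \min(x_1,x_2)=-A\}.$$
On these sets $|z|+u^2\le C$ and $\det D^2\varphi_r\le Ce^{\min(x_1,x_2)}$, uniformly in $A$ and small $r$. Consider the convex function
$$h=a\Big(u^2+\sum_{i=1}^2\big[e^{x_i/2}+\log(1+e^{(x_i+A)/2})\big]\Big).$$
Its Hessian in $(x_1,x_2,u)$ is diagonal. At a point of $\mathcal D_r$ where, say, $x_2\le x_1$, we have
$$h_{x_1x_1}\ge\tfrac a4e^{x_2/2},\qquad h_{x_2x_2}\ge\tfrac a{16}e^{(x_2+A)/2},\qquad h_{uu}=2a.$$
So $\det D^2h\ge\det D^2\varphi_r$ on $\mathcal D_r$ if $a=Ce^{-A/6}$. Then $L_rh\ge3$, where $L_r=\varphi_r^{ij}\partial_i\partial_j$. Moreover $0\le h\le C(1+A)e^{-A/6}\le\frac12$ on $\mathcal D_r$, once $A$ is fixed large enough. Hence $B=\frac12-\varphi_r+h$ is bounded on $\mathcal D_r$ and satisfies
$$L_rB\ge0,\qquad B\le1,\qquad B\le0\ \text{ where }\varphi_r=1,\qquad B\ge\tfrac14\ \text{ near }\Gamma.$$

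Let $b_r=M_r-\max_{K_r}V\circ S_r\ge0$. The bounded subsolution $V\circ S_r+b_rB$ is at most $M_r$ on $\partial\mathcal D_r$. The maximum principle is valid on $\mathcal D_r$, because $L_rt=0$ and $t\to-\infty$ at infinity in $\mathcal D_r$. We conclude that $M\le M_r-b_r/4$, so $b_r\to0$. The sets $K_r$ lie in a fixed compact subset of $\RR^3$, and the claim follows.

Now apply \eqref{eqn:bochner} to $\varphi_\infty$, whose density does not depend on $u$. The strong maximum principle gives $(\varphi_\infty)_{uu}\equiv M$, and then $D^2(\varphi_\infty)_u=0$. So $(\varphi_\infty)_u$ is affine. By \eqref{eqn:glaeser} it tends to zero as $t\to-\infty$ with $u=0$ and $s$ fixed. Therefore $(\varphi_\infty)_u=Mu$. The evenness of $\Psi$ follows from \eqref{eqn:sym}.
\end{proof}

A second rescaling makes the transversal factor homogeneous.

\begin{lemma}\label{lemma:cone}
Let $\Psi$ be admissible. Every sequence $r\to0$ has a subsequence along which $\Psi_r=r^{-2}\Psi\circ S_r$ converges smoothly to an admissible function of the form $e^{(t+\tilde\psi(s))/2}$.
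\end{lemma}
\begin{proof}
Smooth subconvergence follows as in Lemma \ref{lemma:split}. Since $\Psi\simeq e^{(t+|s|)/2}$, the gradient of $\Psi$ is a diffeomorphism onto the cone $\{|p|<y\}$. For $|\nu|<1$ and $h>0$ put
$$G(\nu,h)=\max_{\{\Psi\le h\}}(t+\nu s)=2\log h+O(1),$$
where the error is uniform. The maximum is attained at a unique point. There $\Psi=h$ and $\nabla\Psi=R(\nu,h)(1,\nu)$ for some $R>0$, and $\partial_hG=1/R$.

The function $\Psi\circ(\nabla\Psi)^{-1}$ increases strictly along rays from the origin. So the gradient image of $\{\Psi<h\}$ is $\{(y,y\nu):0<y<R(\nu,h)\}$. Let $\langle\cdot\rangle$ denote the average over $\nu\in(-1,1)$. Then
$$m(h):=\int_{\{\Psi<h\}}\det D^2\Psi=\langle R^2\rangle,\qquad I(h):=\int_{\{\Psi<h\}}\Psi_t\det D^2\Psi=\tfrac23\langle R^3\rangle .$$
On the other hand, write $\{\Psi<h\}=\{t<t_h(s)\}$. Integrating first in $t$, we get
$$m(h)=c_1\int e^{t_h(s)}g(s)\,ds,\qquad I(h)=\int_0^hm(h')\,dh'.$$
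Thus $J=\langle R^3\rangle^{1/3}$ satisfies $2J^2J'=\langle R^2\rangle\le J^2$ and $J(0)=0$. Hence $J\le h/2$.

In terms of $\vartheta=2R/h$, this and the estimate for $G$ say that
$$\langle\vartheta^3\rangle\le1,\qquad\int_{h_0}^1\langle\vartheta^{-1}-1\rangle\,\frac{dh}h\le C\quad\text{for all }h_0\in(0,1).$$
The function $H(\vartheta)=\vartheta^{-1}+\frac13\vartheta^3-\frac43$ is nonnegative and vanishes only at $\vartheta=1$. We have shown that $\int_0^1\langle H(\vartheta)\rangle\,dh/h<\infty$. Replacing $\Psi$ by $\Psi_r$ replaces $\vartheta(\nu,h)$ by $\vartheta(\nu,r^2h)$. By Fatou's lemma, the limit has $\vartheta\equiv1$. This is the equation $\Psi_t=\Psi/2$.
\end{proof}

We now use the neck condition \eqref{eqn:neck}. Fix $x_*=(0,1,1)\in Q$, and let $\beta\in(0,2)$ be the solution of $\beta(\beta+3)=9.9$.

\begin{lemma}\label{lemma:harmonic}
Let $\Psi=e^{(t+\tilde\psi(s))/2}$ be admissible, and let $L$ be the operator associated with $\frac M2u^2+\Psi$. Every positive solution of $L\widetilde W=0$ on $Q$ satisfies $\widetilde W(S_rx_*)\ge cr^\beta$ for some $c>0$ and all $r\le1$.
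\end{lemma}
\begin{proof}
The equation for $\Psi$ reads $\tilde\psi''=8c_1e^{-\tilde\psi}g$. Also $\tilde\psi$ is even and equals $|s|+O(1)$. So $\int_0^\infty\tilde\psi''=1$ and $0\le\tilde\psi-\tilde\psi(0)\le|s|$. By \eqref{eqn:neck},
\begin{equation}\label{eqn:mass}
\int_7^\infty\tilde\psi''\,ds\ge\frac12 .
\end{equation}

Introduce coordinates $(R,\gamma,s)$ on $Q$ by $\sqrt M\,u=R\cos\gamma$ and $2\sqrt\Psi=R\sin\gamma$, with $0<\gamma<\pi/2$. The map $S_r$ multiplies $R$ by $r$. From $D^2\Psi=\frac\Psi4(dt+\tilde\psi'ds)^2+\frac\Psi2\tilde\psi''ds^2$, $L\Psi=2$ and $Ls=0$, we compute
$$L=\partial_R^2+\frac4R\partial_R+\frac1{R^2}L',\qquad L'=\partial_\gamma^2+3\cot\gamma\,\partial_\gamma+\frac8{\tilde\psi''\sin^2\gamma}\,\partial_s^2 .$$
The operator $L'$ is symmetric with respect to $\tilde\psi''\sin^3\gamma\,d\gamma\,ds$. Let $m(s)=\min(s/7,1)$. By \eqref{eqn:mass}, the Rayleigh quotient of $m(s)\cos\gamma$ on $(0,\pi/2)\times(0,\infty)$ is
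$$4+\frac{20}{7\int_0^\infty m^2\tilde\psi''\,ds}\le\frac{68}7<9.9 .$$
This function vanishes on $s=0$ and on $\gamma=\pi/2$. It can be cut off near $\gamma=0$ and near $s=\infty$ at arbitrarily small cost. Hence some smooth domain $\mathcal O\Subset(0,\pi/2)\times(0,\infty)$ has first Dirichlet eigenvalue $\beta'(\beta'+3)$ with $0<\beta'\le\beta$. Let $\phi>0$ be the eigenfunction.

The function $R^{\beta'}\phi$ is $L$-harmonic. It vanishes over $\partial\mathcal O$ and as $R\to0$. By the maximum principle, $\widetilde W\ge cR^{\beta'}\phi$ on $(0,1]\times\mathcal O$. The Harnack inequality is invariant under $S_r$, so it transfers this bound to the points $S_rx_*$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:circle}]
Assume \eqref{eqn:hyp}, and fix $\beta<\beta_2<\beta_1<2$. By Lemmas \ref{lemma:sign} and \ref{lemma:growth}, $0<W(S_rx_*)\le Cr^2$ for small $r$. Let $r_j$ maximize $r^{-\beta_1}W(S_rx_*)$ on $(0,1/j]$. The functions $W_j=W\circ S_{r_j}/W(S_{r_j}x_*)$ satisfy
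$$W_j(x_*)=1,\qquad W_j(S_rx_*)\le r^{\beta_1}\quad\text{for }r\le1.$$

Near $\Gamma$ the density $\rho$ is even in $s$. So $W_j$ solves a linear equation $a^{kl}\partial_k\partial_lW_j=0$, with
$$(a^{kl})=\int_0^1\big((1-\nu)D^2\varphi_{r_j}+\nu D^2(\varphi_{r_j}\circ\sigma)\big)^{-1}d\nu .$$
By Lemma \ref{lemma:split}, along a subsequence both $\varphi_{r_j}$ and $\varphi_{r_j}\circ\sigma$ converge smoothly to $\frac M2u^2+\Psi$. By the Harnack and Schauder estimates, $W_j$ subconverges on $Q$ to a positive function $W_\infty$. It is harmonic for the operator of $\frac M2u^2+\Psi$, and $W_\infty(S_rx_*)\le r^{\beta_1}$ for $r\le1$.

Repeat this selection of scales for $W_\infty$ with the exponent $\beta_2$, now using Lemma \ref{lemma:cone}. We obtain a positive harmonic function $\widetilde W$ as in Lemma \ref{lemma:harmonic}, with $\widetilde W(S_rx_*)\le r^{\beta_2}$ for all $r\le1$. This is impossible, since $\beta_2>\beta$. So \eqref{eqn:hyp} is false.
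\end{proof}

It remains to see that collapsing $\Gamma$ changes the topology, whatever else is collapsed. We use \v Cech cohomology with rational coefficients.

\begin{lemma}\label{lemma:top}
In Example A, let $Z$ be the completion of $\omega_{0,\delta}$, or a limit of $(X,\omega_{\eps_j,\delta_j})$ with $\eps_j\to0$ and $\delta_j\to\delta\ge0$. Let $q:Y\to Z$ be the quotient map. If $q(\Gamma)$ is a point, then $Z\times\PP^m$ is not a topological manifold for any $m\ge0$.
\end{lemma}
\begin{proof}
Both $\mathbb T$ and $\sigma\tau$ act on $Z$. By Lemma \ref{lemma:pog}, the moment maps $\varphi_u$ of the metrics $\omega_{\eps,\delta}$ are uniformly Lipschitz. So the moment map $\mu$ of $\omega_{0,\delta}$ extends continuously to $Y$ and descends to $Z$. On $N$ it is an odd nondecreasing function of $u\in[-\infty,\infty]$. Put $N'=q(N)$ and $I=\mu(N)$.

If $\mu$ takes the same value at $u_1<u_2$ on $N$, then $\int_{u_1}^{u_2}\varphi_{uu}\,du\to0$ as $z\to0$. The lengths of the corresponding segments also tend to zero. Hence each fiber of $\mu:N'\to I$ is a single orbit of the circle which rotates $w$. Let $U\subset I$ be the open set over which this orbit is not a point. It is symmetric under $\mu\mapsto-\mu$, and it contains neither $0$ nor the endpoints of $I$. So the number $k$ of its components is even or infinite.

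Over each point of $U$, $q$ maps a circle or band of $N$ equivariantly onto a circle. This induces an isomorphism on cohomology. By the Leray spectral sequence, $N'\cap\mu^{-1}(U)$ has the same compactly supported cohomology as $N\cap\mu^{-1}(U)$, which is a union of $k$ disjoint open annuli. The rest of $N'$ is homeomorphic to the compact set $I\backslash U\subset\RR$. Therefore $b_2(N')=k$, and $H^i(N')=0$ for $i\ge3$.

Since $Z=Y\cup_NN'$, there is an exact sequence
$$\cdots\to H^{i-1}(N)\to H^i(Z)\to H^i(Y)\oplus H^i(N')\to H^i(N)\to\cdots.$$
Here $N=\PP^1$, and $H^2(Y)\to H^2(N)$ is onto. It follows that
$$b_2(Z)=b_2(Y)+k-1,\qquad b_4(Z)=b_4(Y)=b_2(Y),\qquad b_6(Z)=1,$$
and $H^i(Z)=0$ for $i>6$. If $Z\times\PP^m$ were a manifold, it would be closed and orientable of dimension $6+2m$. Poincar\'e duality and the K\"unneth formula would give $b_2(Z)=b_4(Z)$. This contradicts $k\ne1$.
\end{proof}

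\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n=3$ we take Example A with $\theta=\theta_0$, so that $\omega_\infty=\chi_0$. The behavior of $\zeta_0$ near $z=0$ gives $\chi_0\ge c\,\theta$. Together with Lemma \ref{lemma:holder}, this proves (1). Item (2) is Lemma \ref{lemma:ray}.

For (5), take $\theta'=\theta_\delta$ with $\delta>0$. By Proposition \ref{prop:circle} and Lemma \ref{lemma:limit}(i), $\Gamma$ is mapped to a point in the completion and in every subsequential limit. So Lemma \ref{lemma:top} applies.

For (3), let $\delta_j\downarrow0$. By Proposition \ref{prop:circle}, we can apply Lemma \ref{lemma:limit}(ii) with $\Gamma_j=\Gamma$. We obtain metrics $\omega_{\eps_j,\delta_j}$ whose classes tend to $\pi^*[\theta]$, and whose limit collapses $\Gamma$. They converge to $\chi_0$ in $C^\infty_{loc}(Y^\circ)$ by Lemma \ref{lemma:known}(ii). Lemma \ref{lemma:top} shows that the limit is not a manifold.

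For (4), let $\mathcal L_a$ be the Gromov-Hausdorff closure of
$$\{(X,\omega_{\eps,\delta}):0<\eps<a,\ 0\le\delta<a\}.$$
For small $a>0$ it is compact, by Lemma \ref{lemma:known}(iii). It is connected, because $\omega_{\eps,\delta}$ depends smoothly on $(\eps,\delta)$ for $\eps>0$. So $\bigcap_{a>0}\mathcal L_a$ is a compact connected metric space, all of whose elements are limits of the required kind. By (2) and (3) it has more than one point, hence it is uncountable.

For $n>3$, take the product of all the spaces and metrics with $(\PP^{n-3},\omega_{FS})$. The same arguments apply, with $m=n-3$ in Lemma \ref{lemma:top}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
We use Example B. The current $\omega(\theta,0,\Omega)=\zeta_0+\omega_\Sigma$ dominates a K\"ahler form, so its completion is homeomorphic to $Y$.

Choose closed circle subgroups of $\Sigma$ which are $1/j$-dense, with associated data $u_j$, $\ell_j$ and circles $\Gamma_j\subset N$. Then choose $\delta_j>0$ so small that
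$$\Omega_j=e^{-\delta_jb\sin(2\pi u_j/\ell_j)}\Omega\to\Omega\quad\text{in }C^\infty(X).$$
By Proposition \ref{prop:circle}, $\Gamma_j$ has diameter zero for $\omega(\theta,0,\Omega_j)$. Also $\Gamma_j\to N$ in the Hausdorff sense. Lemma \ref{lemma:limit} gives $\eps_j\to0$ and, along a subsequence, a limit $Z$ for which $q$ induces a continuous bijection $Y/N\to Z$. As $Y/N$ is compact, this is a homeomorphism.
\end{proof}

\begin{thebibliography}{GPSS2}

\bibitem[BB]{BB} R. Berman and B. Berndtsson, \emph{Real Monge-Amp\`ere equations and K\"ahler-Ricci solitons on toric log Fano varieties}, Ann. Fac. Sci. Toulouse Math. 22 (2013).

\bibitem[C1]{C1} L. Caffarelli, \emph{A localization property of viscosity solutions to the Monge-Amp\`ere equation and their strict convexity}, Ann. of Math. 131 (1990).

\bibitem[C2]{C2} L. Caffarelli, \emph{Interior $W^{2,p}$ estimates for solutions of the Monge-Amp\`ere equation}, Ann. of Math. 131 (1990).

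\bibitem[Cal]{Cal} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102 (1982).

\bibitem[CT]{CT} T. Collins and F. Tong, \emph{Boundary regularity of optimal transport maps on convex domains}, arXiv:2507.05395.

\bibitem[DS]{DS} P. Daskalopoulos and O. Savin, \emph{On Monge-Amp\`ere equations with homogeneous right hand side}, arXiv:0706.3748.

\bibitem[DP]{DP} J.-P. Demailly and N. Pali, \emph{Degenerate complex Monge-Amp\`ere equations over compact K\"ahler manifolds}, Internat. J. Math. 21 (2010).

\bibitem[EGZ]{EGZ} P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Singular K\"ahler-Einstein metrics}, J. Amer. Math. Soc. 22 (2009).

\bibitem[FGS]{FGS} X. Fu, B. Guo and J. Song, \emph{Geometric estimates for complex Monge-Amp\`ere equations}, J. Reine Angew. Math. 765 (2020).

\bibitem[G]{G} B. Guo, \emph{K\"ahler-Ricci flow on blowups along submanifolds}, arXiv:1809.03654.

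\bibitem[GPSS1]{GPSS1} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Diameter estimates in K\"ahler geometry}, Comm. Pure Appl. Math. 77 (2024).

\bibitem[GPSS2]{GPSS2} B. Guo, D. H. Phong, J. Song and J. Sturm, \emph{Sobolev inequalities on K\"ahler spaces}, arXiv:2311.00221.

\bibitem[GSS1]{GSS1} B. Guo, J. Song and J. Sturm, \emph{Geometric H\"older estimates for complex Monge-Amp\`ere equations}, arXiv:2609.28982.

\bibitem[GSS2]{GSS2} B. Guo, J. Song and J. Sturm, \emph{Ricci entropy, RCD structures and K\"ahler spaces}, arXiv:2609.28986.

\bibitem[JS]{JS} W. Jian and J. Song, \emph{Type I estimates for the K\"ahler-Ricci flow II}, arXiv:2610.22941.

\bibitem[K1]{K1} S. Ko\l odziej, \emph{The Monge-Amp\`ere equation on compact K\"ahler manifolds}, Indiana Univ. Math. J. 52 (2003).

\bibitem[K2]{K2} S. Ko\l odziej, \emph{H\"older continuity of solutions to the complex Monge-Amp\`ere equation with the right-hand side in $L^p$: the case of compact K\"ahler manifolds}, Math. Ann. 342 (2008).

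\bibitem[Li]{Li} Yang Li, \emph{On collapsing Calabi-Yau fibrations}, J. Differential Geom. 117 (2021).

\bibitem[LZ]{LZ} Yu Li and J. Zhang, \emph{Gromov-Hausdorff limits of noncollapsed K\"ahler-Ricci flows and the geometry of Ricci shrinkers}, arXiv:2607.25644.

\bibitem[RZ]{RZ} X. Rong and Y. Zhang, \emph{Continuity of extremal transitions and flops for Calabi-Yau manifolds}, J. Differential Geom. 89 (2011).

\bibitem[S]{S} J. Song, \emph{Riemannian geometry of K\"ahler-Einstein currents}, arXiv:1404.0445.

\bibitem[SW]{SW} J. Song and B. Weinkove, \emph{Contracting exceptional divisors by the K\"ahler-Ricci flow}, Duke Math. J. 162 (2013).

\bibitem[To]{To} V. Tosatti, \emph{Limits of Calabi-Yau metrics when the K\"ahler class degenerates}, J. Eur. Math. Soc. 11 (2009).

\bibitem[Ts]{Ts} H. Tsuji, \emph{Existence and degeneration of K\"ahler-Einstein metrics on minimal algebraic varieties of general type}, Math. Ann. 281 (1988).

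\bibitem[Y]{Y} S.-T. Yau, \emph{On the Ricci curvature of a compact K\"ahler manifold and the complex Monge-Amp\`ere equation, I}, Comm. Pure Appl. Math. 31 (1978).

\end{thebibliography}

\end{document}
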